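\documentclass[10pt]{amsart}

\usepackage{amssymb, fullpage, enumitem, hyperref}

\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\IS}{IS}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\Ord}{\mathrm{O}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2\\#3 & #4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
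\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Unsigned and weighted intersection series]{Modularity of unsigned and weighted intersection series of closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The signed intersection numbers of a closed geodesic on a Shimura curve with the Hecke translates of another are the coefficients of a cusp form. We determine the modular behaviour of the unsigned and $p$-weighted series, answering a question of Rickards. Each comes from a weight two form with an extra variable, which lies in $\PP(\R)$ and $\PP(\Q_p)$ respectively. The $p$-adic dependence is continuous. For geodesics from distinct fields, the real dependence jumps by rational functions at the points of a third real quadratic field. We deduce a mean square asymptotic for the unsigned numbers, and extend the method to arithmetic hyperbolic manifolds of any dimension.
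\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Kudla and Millson (\cite{KM90}), signed intersection numbers with special cycles are Fourier coefficients of modular forms. For closed geodesics on a Shimura curve, Rickards gave a proof through Hecke operators on optimal embeddings (\cite{Ric21a}). Both arguments rely on homology. Two of the most natural intersection numbers are not homological: the unsigned number, which just counts crossings, and the $p$-weighted number, which Darmon and Vonk conjectured to give the valuations of real quadratic singular moduli (\cite{DV21}, \cite{DV22}). Section 3 of \cite{Ric21a} asks what kind of objects their generating series are.

Unsigned numbers have mostly been studied after summing over all geodesics of a given discriminant. In that setting there are the formulas of Rickards (\cite{Ric21b}), the equidistribution theorems of Jung and Sardari (\cite{JS21}), and the non-holomorphic Siegel modular forms of Bruinier, Li, and M\"oller (\cite{BLM26}).

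In this paper, we answer the question for every pair of individual geodesics and every Eichler order. In general neither series is a modular form. However, its transform by a matrix $\gamma$ converges whenever the cusp $\gamma^{-1}\infty$ does, and the limits form a modular family from which the series is recovered. The relevant convergence of cusps is real and one-sided for the unsigned series, and $p$-adic for the $p$-weighted series. We do not address the algebraicity conjectures of Darmon and Vonk.

\section{Overview and conventions}

Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D$, embedded in the real $2\times2$ matrices. Let $\Ord\subseteq B$ be an Eichler order of level $M$, let $\Ord^n$ be its set of elements of reduced norm $n$, and put $N=DM^2$.

An embedding $\phi$ of a real quadratic field into $B$ has a discriminant $d(\phi)$, that of the order $\phi^{-1}(\Ord)$, and an oriented root geodesic $\ell_\phi\subseteq\uhp$. Write $\phi^x=x\phi x^{-1}$, and let $[\phi]$ be the $\Ord^1$-orbit of $\phi$. As in \cite{Ric21a}, set
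\[T_n[\phi]:=\sum_{[\psi]}\left|\{\pi\in\Ord^1\backslash\Ord^n:[\psi^\pi]=[\phi]\}\right|[\psi]\]
when $\gcd(n,M)=1$, and $T_n=0$ otherwise.

An intersection of $[\phi]$ with $[\psi]$ is a pair $(\phi',\psi')\in[\phi]\times[\psi]$ whose root geodesics cross transversely, taken up to simultaneous conjugation by $\Ord^1$. It has a sign. Following \cite{Ric21b}, it also has a level: this is the positive integer $\ell$ such that half the commutator of $\phi'(\sqrt{d(\phi)})$ and $\psi'(\sqrt{d(\psi)})$ is $\ell$ times a primitive vector of the lattice
\[\Ord^{T}:=\{z\in\Z+2\Ord:\trd(z)=0\}.\]

\begin{definition}
Let $p$ be a prime. The pairings $\langle\ ,\ \rangle_{\un}$, $\langle\ ,\ \rangle_{\pm}$, and $\langle\ ,\ \rangle_p$ count each intersection with weight $1$, its sign, and its sign times $1+v_p(\ell)$ respectively. Fix embeddings $\phi_1,\phi_2$, and for $*\in\{\un,\pm,p\}$ define
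\[\IS^{*}(\tau):=\sum_{n=1}^\infty\langle[\phi_1],T_n[\phi_2]\rangle_{*}\,q^n,\qquad q=e^{2\pi i\tau}.\]
\end{definition}

Let $K_i$ be the field of $\phi_i$, let $d_i=d(\phi_i)$, and let $\epsilon_i>1$ be the fundamental unit of positive norm in $\phi_i^{-1}(\Ord)$. Put
\[c_0:=-\frac{\log\epsilon_1\log\epsilon_2}{\pi^2}\quad\text{if }M=1,\qquad c_0:=0\quad\text{if }M>1.\]
We write $y=\operatorname{Im}\tau$, and $(G|\gamma)(\tau)=(c\tau+d)^{-2}G(\gamma\tau)$ for $\gamma=\sm abcd$.

\begin{theorem}\label{thm:unsigned}
Let $\xi\in\PP(\R)$. As $\gamma\in\Gamma_0(N)$ varies so that $\gamma^{-1}\infty$ tends to $\xi$ strictly from one side, the limits
\[U^{\pm}(\tau,\xi):=\lim_{\gamma^{-1}\infty\to\xi^{\pm}}(\IS^{\un}|\gamma)(\tau)\]
exist locally uniformly in $\tau$. They have the following properties.
\begin{enumerate}[label=(\roman*)]
\item They are holomorphic in $\tau$, and $U^\pm(\gamma\tau,\gamma\xi)=(c\tau+d)^2U^\pm(\tau,\xi)$ for all $\gamma\in\Gamma_0(N)$.
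\item We have $\frac12\left(U^+(\tau,\infty)+U^-(\tau,\infty)\right)=c_0+\IS^{\un}(\tau)$.
\item If $K_1\neq K_2$, then $U^+=U^-$ unless $\xi$ is an irrational element of $\Q(\sqrt{d_1d_2})$. For such $\xi$, with conjugate $\xi'$,
\[U^+(\tau,\xi)-U^-(\tau,\xi)=\frac{\kappa(\xi)}{(\tau-\xi)(\tau-\xi')},\]
where the constant $\kappa(\xi)$ is non-zero for a dense set of $\xi$.
\item If $K_1=K_2$, then $U^+=U^-$ unless $\xi\in\PP(\Q)$. If also $M=1$, they differ at $\xi=\infty$.
\item If $K_1\neq K_2$ or $M=1$, no choice of constant term makes $\IS^{\un}$ a modular or quasimodular form of weight two on a finite index subgroup of $\SL(2,\Z)$.
\end{enumerate}
\end{theorem}

Thus for distinct fields, $\IS^{\un}|\gamma\to c_0+\IS^{\un}$ as $|d/c|\to\infty$ with $c\neq0$. The rational functions in (iii) are those from which Knopp's rational period functions are built (\cite{Kno78}; see also \cite{DIT17}).

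\begin{theorem}\label{thm:weighted}
Let $p$ be any prime, and let $N'$ be the prime to $p$ part of $N$. There is a continuous function $W$ on $\uhp\times\PP(\Q_p)$, holomorphic in $\tau$ and with $yW$ bounded, such that
\[W(\tau,\infty)=\IS^p(\tau),\qquad W(\gamma\tau,\gamma\xi)=(c\tau+d)^2W(\tau,\xi)\quad\text{for }\gamma\in\Gamma_0(N').\]
For every $\varepsilon\in(0,\frac12)$, uniformly in $\tau\in\uhp$ and $\gamma\in\Gamma_0(N')$,
\begin{equation}\label{eq:holder}
y\left|(\IS^p|\gamma)(\tau)-\IS^p(\tau)\right|\ll|c|_p^{1/2-\varepsilon}.
\end{equation}
If $p\mid D$ and $\IS^p$ is modular of weight two on some finite index subgroup, then $\IS^p\in S_2(\Gamma_0(N))$.
\end{theorem}

Example \ref{ex:weighted} gives a weighted series that is not modular. Although the unsigned series is not modular either, Theorem \ref{thm:unsigned} and its proof give square root cancellation in mean square, and show that it is sharp.

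\begin{corollary}\label{cor:variance}
Assume that $K_1\neq K_2$, $D>1$, and $M=1$. Let $\sigma_D(n)$ be the sum of the divisors of $n$ coprime to $D$, and let $\varphi$ be Euler's function. There is a constant $C>0$ such that
\[\sum_{n\leq X}\left(\langle[\phi_1],T_n[\phi_2]\rangle_{\un}-\frac{24\log\epsilon_1\log\epsilon_2}{\pi^2\varphi(D)}\sigma_D(n)\right)^2\sim CX^2.\]
\end{corollary}

The same phenomenon occurs in every dimension. Let $(\mathcal{L},Q_0)$ be an integral quadratic lattice of signature $(m,1)$ with $m\geq2$. Let $g_0$ be an automorphism of $\mathcal L$ with an eigenvalue $\lambda>1$, so that its axis covers a closed geodesic in an arithmetic quotient of hyperbolic $m$-space. Define
\[I(\tau):=\sum_x q^{Q_0(x)},\]
where $x$ runs over the vectors of $\langle g_0\rangle\backslash\mathcal{L}$ whose hyperplane $x^\perp$ crosses the axis transversely. This is the unsigned analogue of the Kudla--Millson series.

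\begin{theorem}\label{thm:hyperbolic}
There is an integer $N_1\geq 1$ such that, for $\gamma\in\Gamma(4N_1)$, the functions $\sgn(d)\,I|_{(m+1)/2}\gamma$ converge locally uniformly as $\gamma^{-1}\infty$ tends to any $\xi\in\PP(\R)$ strictly from one side. The two limits agree unless $\xi\in\PP(\Q(\lambda+\lambda^{-1}))$, and their average at $\xi=\infty$ is $I$. (In half-integral weight, the slash operator uses the theta multiplier.)
\end{theorem}

\begin{remark}
When $K_1=K_2$, the unsigned series is a sum of products of two $q$-series of the type studied by Cohen, Zwegers, and Bringmann--Nazaroglu (\cite{Coh88}, \cite{Zwe10}, \cite{BN22}). When $K_1\neq K_2$ it is a sum over a cone with irrational walls, which does not split in this way. The idea of cutting a sharp boundary into dyadic pieces, each giving a translate of a smooth theta function, is taken from work of Cellarosi and Marklof on quadratic Weyl sums (\cite{CM16}). The main new step is to sum the resulting cusp excursions on a Hilbert modular variety at every point, uniformly, and to compute the jumps that they cause.
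\end{remark}

Section \ref{sec:intersections} turns the intersection numbers into lattice point counts, and Section \ref{sec:background} collects the facts we need about theta functions. The analytic core is Section \ref{sec:sharp}. Theorem \ref{thm:unsigned}, Corollary \ref{cor:variance}, and Theorem \ref{thm:hyperbolic} are proven in Section \ref{sec:proof}, and Theorem \ref{thm:weighted} in Section \ref{sec:weighted}. Two examples are given in Section \ref{sec:examples}.

\section{Intersection numbers}\label{sec:intersections}

The algebra $L=K_1\otimes K_2$ acts on $B$ by $(\alpha_1\otimes\alpha_2)x=\phi_1(\alpha_1)x\phi_2(\alpha_2)$. Let $F=\Q[\sqrt{d_1}\otimes\sqrt{d_2}]\subseteq L$. This is $\Q(\sqrt{d_1d_2})$ if $K_1\ne K_2$, and $\Q\times\Q$ otherwise.

Choose $g_i\in\SL(2,\R)$ with $g_i^{-1}\phi_i(\alpha)g_i=\sm{\alpha}{0}{0}{\alpha'}$, and give $x\in B$ the coordinates
\begin{equation}\label{eq:coords}
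g_1^{-1}xg_2=\begin{pmatrix}a_1&-b_2\\a_2&b_1\end{pmatrix},\qquad\text{so that}\qquad\nrd(x)=a_1b_1+a_2b_2.
\end{equation}
Then $L$ scales the four coordinates by its four homomorphisms to $\R$, whence $B$ is free of rank one over $L$. The eigenspaces of $F$ are the orthogonal planes with coordinates $(a_1,b_1)$ and $(a_2,b_2)$. Thus $F$ acts by self-adjoint maps, and there is a unique $F$-quadratic form $Q:B\to F$ with $\Tr Q=\nrd$. Its real components are $a_1b_1$ and $a_2b_2$, and $Q(\lambda x)=\Nm_{L/F}(\lambda)Q(x)$. This is the real quadratic version of the form used by Howard and Yang in \cite{HY12}; it has also been considered by Damm-Johnsen (see the discussion in \cite{Daa26}).

Let $E\subseteq L^\times$ be generated by $\epsilon_1\otimes1$ and $1\otimes\epsilon_2$, and let $X_n$ be the set of $x\in\Ord^n$ with $Q(x)$ totally positive.

\begin{lemma}\label{lem:count}
Let $\gcd(n,M)=1$. The map $x\mapsto(\phi_1,\phi_2^x)$ identifies $\pm E\backslash X_n$ with the intersections of $[\phi_1]$ and $T_n[\phi_2]$, counted with multiplicity. The sign of the intersection is $\sgn(a_1a_2)$, up to the overall sign convention.
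\end{lemma}
\begin{proof}
A coset in $\Ord^1\backslash\Ord^n$ with $[\psi^\pi]=[\phi_2]$ has a representative with $\psi^\pi=\phi_2$, unique up to $\pm\phi_2(\epsilon_2)^\Z$. Taking $x=\overline{\pi}$, the multiplicity of $[\psi]$ in $T_n[\phi_2]$ is the number of $x\in\Ord^n/\pm\phi_2(\epsilon_2)^\Z$ with $\phi_2^x=\psi$. The intersections of $[\phi_1]$ with $[\psi]$ are the elements of $[\psi]$ whose geodesic crosses $\ell_{\phi_1}$, modulo the free action of $\phi_1(\epsilon_1)^\Z$.

After applying $g_1^{-1}$, the geodesic $\ell_{\phi_1}$ runs from $0$ to $\infty$, and $x\ell_{\phi_2}$ runs from $-b_2/b_1$ to $a_1/a_2$. They cross exactly when $a_1b_1a_2b_2>0$, in the direction given by $\sgn(a_1a_2)$. Since $\nrd(x)>0$, this condition says that $Q(x)$ is totally positive.
\end{proof}

We adopt the convention in which the sign is $\sgn(a_1a_2)$. Put $u_i(x)=\frac12\log|a_i/b_i|$. The generators of $E$ translate $(u_1,u_2)$ by $(1,-1)\log\epsilon_1$ and $(1,1)\log\epsilon_2$. Let $P\subseteq\R^2$ be the parallelogram spanned by these vectors, which has area $2\log\epsilon_1\log\epsilon_2$.

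Let $f_0$ be the characteristic function of the set of $x\in\Ord\otimes\widehat{\Z}$ whose norm is a unit at all primes dividing $M$. Fix a smooth, compactly supported $\beta\geq0$ on $\R$ with integral $1$. Unfolding the action of $E$ and using Lemma \ref{lem:count}, we obtain
\begin{equation}\label{eq:unfold}
\IS^{\un}(\tau)=\frac12\int_P\sum_{\substack{x\in B\\ a_1b_1>0,\ a_2b_2>0}}f_0(x)\,\beta(t_1+u_1(x))\,\beta(t_2+u_2(x))\,q^{\nrd(x)}\,dt.
\end{equation}

\section{Theta function background}\label{sec:background}

In this section and the next, $F$ is any totally real field, of degree $\delta$, and $(V,Q)$ is a non-degenerate binary quadratic space over $F$. Write
\[\nn(b)=\sm1b01,\qquad\mm(a)=\sm a00{a^{-1}},\qquad w=\sm0{-1}10,\qquad g_\tau=\nn(\operatorname{Re}\tau)\mm(\sqrt y).\]
Let $\mathbf{e}$ be the standard character of $F\backslash\A_F$, equal to $e^{2\pi ix}$ at each real place. The Weil representation (\cite{Wei64}) of $\SL(2,\A_F)$ on Schwartz functions on $V(\A_F)$ is given at each place by
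\[\omega(\nn(b))\Phi(x)=\mathbf{e}(bQ(x))\Phi(x),\qquad\omega(\mm(a))\Phi(x)=\chi_V(a)|a|\Phi(ax),\qquad\omega(w)\Phi=\gamma_V\widehat\Phi.\]
Here $\chi_V$ is a quadratic character and $\gamma_V$ is a root of unity, both trivial for a hyperbolic plane. The representation commutes with the orthogonal group, and
\[\theta(h,\Phi):=\sum_{x\in V}\omega(h)\Phi(x)\]
is left invariant under $\SL(2,F)$. The restriction of $\omega$ to $\SL(2,\A_\Q)$ is the Weil representation of the rational quadratic space $(V,\Tr Q)$.

For a cusp $\eta\in\PP(F)$, choose $\gamma_\eta\in\SL(2,F)$ with $\gamma_\eta\eta=\infty$, and let $v_\eta$ be its bottom row. Define the height
\[H_\eta(h):=\prod_v\|v_\eta h\|_v^{-1},\]
using the Euclidean norm at real places and the maximum norm at finite places. Call a family of Schwartz functions $\Phi_\infty\otimes f$ \emph{bounded} if $\Phi_\infty$ stays in a bounded set and $f$ in a finite set. The following lemma is standard.

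\begin{lemma}\label{lem:basic}
Fix $T\geq1$. Uniformly for $h\in\SL(2,\A_F)$ and $\Phi$ in a bounded family:
\begin{enumerate}[label=(\roman*)]
\item $H_{\eta_1}(h)H_{\eta_2}(h)\leq1$ if $\eta_1\neq\eta_2$;
\item $\omega(\gamma_\eta h)\Phi(0)\ll H_\eta(h)$;
\item $\theta(h,\Phi)=\sum_{H_\eta(h)>T}\omega(\gamma_\eta h)\Phi(0)+O(1)$, and the sum has at most one term.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply the product formula to $\det(v_{\eta_1}h,v_{\eta_2}h)\in F^\times$. The Iwasawa decomposition $\gamma_\eta h=\nn(b)\mm(a)k$ has $|a|=H_\eta(h)$, which gives (ii).

For (iii), take $\eta$ of maximal height. By reduction theory, $H_\eta(h)\gg1$. After changing $\gamma_\eta$, we may assume that $a=ra_0$, where $a_0$ lies in a fixed compact set and $r=H_\eta(h)^{1/\delta}$ is placed at every real place. The terms $x\neq0$ of $\theta(\gamma_\eta h,\Phi)$ then contribute at most $r^\delta\sum_{x\neq0}|\Phi'(rx)|$, with $\Phi'$ in a bounded family, and this is $O(1)$. If $H_\eta(h)\leq T$, the term $x=0$ is also $O(1)$.
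\end{proof}

We also record the level of the function $f_0$ from Section \ref{sec:intersections}.

\begin{lemma}\label{lem:level}
In the Weil representation of $(B,\nrd)$, each local factor of $f_0$ is fixed by the closure of $\Gamma_0(N)$.
\end{lemma}
\begin{proof}
The lattice $\Ord$ has level $DM$ and square determinant, so $1_{\Ord_r}$ is fixed by the closure of $\Gamma_0(DM)$ at every prime $r$. If $r\mid M$, the local factor of $f_0$ is
\[1_{\Ord_r}-\frac1r\sum_{b\bmod r}\omega(\nn(b/r))1_{\Ord_r}.\]
It is visibly fixed by upper triangular matrices in $\SL(2,\Z_r)$. It is also fixed by $\sm10c1$ for $c\in N\Z_r$, since the conjugates of this matrix by $\nn(b/r)$ lie in the closure of $\Gamma_0(DM)$. These matrices generate the required group.
\end{proof}

\section{Theta functions with a sharp cutoff}\label{sec:sharp}

Assume that $V$ is isotropic at a set $S$ of $s\geq1$ real places, and positive definite at the other real places. For $\sigma\in S$, choose coordinates with $Q=a_\sigma b_\sigma$. For $t\in\R^S$ and a Schwartz function $f$ on the finite adeles, define
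\[\vartheta_t(\tau,f):=\sum_{\substack{x\in V\\ a_\sigma b_\sigma>0\text{ for }\sigma\in S}}f(x)\prod_{\sigma\in S}\beta\left(t_\sigma+\tfrac12\log(a_\sigma/b_\sigma)\right)q^{\Tr Q(x)}.\]
This converges absolutely, since $a_\sigma b_\sigma\asymp a_\sigma^2+b_\sigma^2$ on the support of the summand. Our goal is to extend $y^{\delta/2}\vartheta_t$ from the matrices $g_\tau$ to all of $\SL(2,\R)$, embedded diagonally in $\SL(2,F\otimes\R)$. All estimates are uniform for $t$ in a compact set.

Choose a smooth non-decreasing $\rho_0$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $j\geq1$, let $\rho_j(\nu)=\rho_0(4^j\nu)-\rho_0(4^{j-1}\nu)$, so that $\sum_{j\geq0}\rho_j$ is the characteristic function of $(0,\infty)$. For $\bj\in\Z_{\geq0}^S$, let $\Phi_\bj$ be the Schwartz function whose component is
\[\beta\left(t_\sigma+\tfrac12\log(a/b)\right)\rho_{j_\sigma}(ab)e^{-2\pi ab}\]
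at $\sigma\in S$, is $e^{-2\pi Q}$ at the other real places, and is $f$ at the finite places. Put $|\bj|=\sum j_\sigma$ and $\mm_\bj=(\mm(2^{j_\sigma}))_{\sigma\in S}$. Rescaling the variables shows that
\begin{equation}\label{eq:scale}
\Phi_\bj=2^{-|\bj|}\omega(\mm_\bj)\Psi_\bj,\qquad\text{with $\Psi_\bj$ in a bounded family.}
\end{equation}

We begin by summing the constant terms $C_{\eta,\bj}(g):=\omega(\gamma_\eta g)\Phi_\bj(0)$ at a single cusp.

\begin{lemma}\label{lem:constant}
Let $g\in\SL(2,\R)$, and write $\sigma(v_\eta)g=(c_\sigma,d_\sigma)$ for each real place $\sigma$. Then $\sum_\bj|C_{\eta,\bj}(g)|\ll H_\eta(g)$, uniformly in $\eta$ and $g$, and
\begin{equation}\label{eq:constant}
C_\eta(g):=\sum_\bj C_{\eta,\bj}(g)=\omega(\gamma_\eta)f(0)\left(\frac i\pi\right)^s\frac{\prod_{\sigma\in S}\sgn(c_\sigma)}{\prod_{\sigma}(c_\sigma i+d_\sigma)},
\end{equation}
where $\sgn(0)=0$.
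\end{lemma}
\begin{proof}
We work one place at a time. The finite places give $\omega(\gamma_\eta)f(0)\ll\prod_{v<\infty}\|v_\eta\|_v^{-1}$. A definite real place gives $(ci+d)^{-1}$, since the Gaussian has weight one.

At $\sigma\in S$, the factor vanishes if $c=0$. Otherwise, a matrix with bottom row $(c,d)$ has the form $\nn(*)\mm(1/c)w\nn(d/c)$. Substituting $(a,b)=\pm\sqrt\nu(e^u,e^{-u})$, for which $da\,db=d\nu\,du$, the factor equals
\[\frac2{|c|}\int_0^\infty\rho_j(\nu)e^{-2\pi\nu}e^{2\pi i\nu d/c}\,d\nu\ll\frac{4^{-j}}{|c|}\left(1+4^{-j}\left|\frac dc\right|\right)^{-2}.\]
The sum over $j$ of the right hand side is $O(1/\max(|c|,|d|))$. The sum of the left hand side is
\[\frac{1}{\pi|c|(1-id/c)}=\frac i\pi\cdot\frac{\sgn(c)}{ci+d}.\qedhere\]
\end{proof}

The sum of $H_\eta(g)$ over all cusps diverges. The key point is that only a sparse set of cusps is relevant. Define
\[\mathcal{A}(g):=\{\eta\in\PP(F):H_\eta(g\mm_\bj)>8^s\text{ for some }\bj\}.\]

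\begin{lemma}\label{lem:sparse}
For all $g\in\SL(2,\R)$ and $0<\varepsilon\leq2^s$,
\[\sum_{\substack{\eta\in\mathcal{A}(g)\\H_\eta(g)\leq\varepsilon}}H_\eta(g)\leq\Delta(\varepsilon):=\sum_{e\,:\,2^e\varepsilon>2^s}(e+1)^s2^{s+1-e}.\]
In particular, this tends to $0$ with $\varepsilon$, uniformly in $g$.
\end{lemma}
\begin{proof}
Let $\eta$ occur in the sum, and let $e\geq1$ be the least integer with $2^eH_\eta(g)>2^s$. Then $H_\eta(g)\leq2^{s+1-e}$, so it suffices to show that at most $(e+1)^s$ cusps give the same $e$.

For $\sigma\in S$, write $v=(c,d)=\sigma(v_\eta)g$. Let $j_\sigma^*\leq\infty$ be the supremum of the integers $j\geq0$ such that $j=0$ or $4^j|c|\leq|d|$. Since $v\mm(2^j)=(2^jc,2^{-j}d)$, we have
\[\|v\mm(2^j)\|\leq2\cdot2^{-j}\|v\|\quad\text{for }j\leq j_\sigma^*,\qquad\|v\mm(2^j)\|\geq\tfrac14\,2^{-\min(j,j_\sigma^*)}\|v\|\quad\text{for all }j\geq 0.\]
For the second inequality with $j>j_\sigma^*$, use $\|v\|\leq2\cdot4^{j_\sigma^*+1}|c|$.

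Take $\bj$ with $H_\eta(g\mm_\bj)>8^s$, and let $\bj'=\min(\bj,\bj^*)$. The second inequality gives $2^{|\bj'|}H_\eta(g)>2^s$, whence $|\bj'|\geq e$. Choose $\bk\leq\bj'$ with $|\bk|=e$. The first inequality gives
\[H_\eta(g\mm_\bk)\geq2^{e-s}H_\eta(g)>1.\]
By Lemma \ref{lem:basic}(i), $\bk$ determines $\eta$, and there are at most $(e+1)^s$ choices of $\bk$.
\end{proof}

We can now construct the extension.

\begin{proposition}\label{prop:main}
The series $\Theta_t(g,f):=\sum_\bj\theta(g,\Phi_\bj)$ converges absolutely for every $g\in\SL(2,\R)$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\Theta_t(g_\tau,f)=y^{\delta/2}\vartheta_t(\tau,f)$.
\item $\Theta_t(\gamma g,\omega(\gamma)f)=\Theta_t(g,f)$ for $\gamma\in\SL(2,\Z)$, and $\Theta_t(-g,f)=(-1)^{\delta-s}\Theta_t(g,f)$.
\item On any compact set of $(t,g)$, the function $\Theta_t(g,f)$ is a uniform limit of functions
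\[R(t,g)+\sum_{\eta\in Z}C_\eta(g),\]
where $R$ is continuous and the finite sets $Z$ exhaust $\PP(F)$.
\item $\Theta_t(g,f)=C_\eta(g)+O(1)$ whenever $H_\eta(g)\geq\frac12$, uniformly in $\eta$ and $g$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:scale} and Lemma \ref{lem:basic} with $T=8^s$,
\[\theta(g,\Phi_\bj)=\sum_{H_\eta(g\mm_\bj)>8^s}C_{\eta,\bj}(g)+O(2^{-|\bj|}),\]
and $C_{\eta,\bj}(g)\ll2^{-|\bj|}$ for each cusp not appearing in this sum. Combining this with Lemma \ref{lem:constant}, for every finite $Z\subseteq\PP(F)$ and $J\geq0$ we have
\begin{equation}\label{eq:tail}
\sum_{|\bj|\geq J}\Bigl|\theta(g,\Phi_\bj)-\sum_{\eta\in Z}C_{\eta,\bj}(g)\Bigr|\ll(1+|Z|)\sum_{|\bj|\geq J}2^{-|\bj|}+\sum_{\eta\in\mathcal{A}(g)\setminus Z}H_\eta(g),
\end{equation}
with a constant independent of $g$, $Z$, and $J$.

Take $J=0$ and apply Lemma \ref{lem:sparse}. With $Z$ empty we get absolute convergence, as at most one cusp has height above $1$. With $Z=\{\eta\}$ we get (iv), as all other cusps then have height at most $2$. Parts (i) and (ii) follow termwise from the formulas for $\omega$.

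For (iii), fix $\varepsilon>0$. By Northcott's theorem, only finitely many cusps have $H_\eta(g)>\varepsilon$ for some $g$ in our compact set. Let $Z$ be any finite set containing them. For $J$ large, \eqref{eq:tail} is $O(\varepsilon+\Delta(\varepsilon))$, and we may take
\[R=\sum_{|\bj|<J}\Bigl(\theta(g,\Phi_\bj)-\sum_{\eta\in Z}C_{\eta,\bj}(g)\Bigr).\qedhere\]
\end{proof}

To use part (iii), pass to the coordinates
\[\tau=gi\in\uhp,\qquad\xi=g\infty\in\PP(\R),\]
which determine $g$ up to sign. For $\xi$ in a small interval, the sign can be chosen continuously; near $\xi=\infty$ we choose it so that $(\tau,\infty)$ corresponds to $g_\tau$. Write $\jmath(g)=g_{21}i+g_{22}$. If $\sigma(v_\eta)=(c,d)$, then
\begin{equation}\label{eq:change}
c_\sigma i+d_\sigma=(c\tau+d)\jmath(g),\qquad c_\sigma=cg_{11}+dg_{21},\qquad\xi=g_{11}/g_{21}.
\end{equation}
Thus $C_\eta$ is a continuous function times a step function of $\xi$, with steps only at the points $\sigma(\eta)$ for $\sigma\in S$. Passing to uniform limits gives the next lemma.

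\begin{lemma}\label{lem:limits}
The function $\Theta_t$ has one-sided limits in $\xi$ at every $\xi_0\in\PP(\R)$, locally uniformly in $(t,\tau)$. After subtracting those $C_\eta$ for which $\sigma(\eta)=\xi_0$ for some $\sigma\in S$, it is jointly continuous at all points with $\xi=\xi_0$. \qed
\end{lemma}

Finally, suppose that a function $\Theta$ on $\SL(2,\R)$ is left invariant under $\gamma=\sm abcd$, and that $\Theta(g_\tau)=y^{\delta/2}G(\tau)$. The matrix $g=\gamma^{-1}g_{\gamma\tau}$ has coordinates $(\tau,\gamma^{-1}\infty)$, and the cocycle relation gives
\begin{equation}\label{eq:slash}
(c\tau+d)^{-\delta}G(\gamma\tau)=\jmath(g)^\delta\Theta(g).
\end{equation}

\section{Modularity of the unsigned series}\label{sec:proof}

We return to the notation of Section \ref{sec:intersections}. If $K_1\neq K_2$, apply Section \ref{sec:sharp} to $V=B$, with $\delta=s=2$, and set
\[\Theta(g):=\frac12\int_P\Theta_t(g,f_0)\,dt.\]
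If $K_1=K_2$, then $B$ is the orthogonal sum of two rational planes $V_1$ and $V_2$. Apply Section \ref{sec:sharp} to each, with $\delta=s=1$. Write $f_0=\sum_kf_{1,k}\otimes f_{2,k}$ as a finite sum, and set
\[\Theta(g):=\frac12\int_P\sum_k\Theta_{t_1}(g,f_{1,k})\Theta_{t_2}(g,f_{2,k})\,dt.\]
By bilinearity, this only depends on $f_0$. In both cases, Proposition \ref{prop:main}, Lemma \ref{lem:level}, and \eqref{eq:unfold} show that $\Theta$ is left invariant under $\Gamma_0(N)$, and that $\Theta(g_\tau)=y\IS^{\un}(\tau)$.

\begin{proof}[Proof of Theorem \ref{thm:unsigned}]
The function $U(\tau,\xi):=\jmath(g)^2\Theta(g)$ is well defined, and it satisfies the transformation law in (i). By \eqref{eq:slash}, $U(\tau,\gamma^{-1}\infty)=(\IS^{\un}|\gamma)(\tau)$ for $\gamma\in\Gamma_0(N)$. By Lemma \ref{lem:limits}, $U$ has one-sided limits in $\xi$, locally uniformly in $\tau$. These are the functions $U^\pm$. The orbit $\Gamma_0(N)\infty$ is dense, so they are limits of holomorphic functions, and (i) follows.

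Assume that $K_1\neq K_2$, and let $v_\eta=(c,d)$. By \eqref{eq:constant}, \eqref{eq:change}, and the value of the area of $P$, the contribution of $C_\eta$ to $U$ for $\xi\in\R$ is
\begin{equation}\label{eq:jump}
-\frac{\log\epsilon_1\log\epsilon_2}{\pi^2}\;\omega(\gamma_\eta)f_0(0)\;\frac{\sgn\left((c\xi+d)(c'\xi+d')\right)}{(c\tau+d)(c'\tau+d')}.
\end{equation}
By Lemma \ref{lem:limits}, these terms account for all discontinuities. If $\eta$ is rational, we can take $c,d\in\Q$, and the sign is $1$ on both sides of $\eta$. Hence $U^+=U^-$ there. For $\eta=\infty$, the contribution is $c_0$ when $\xi\neq\infty$, and $0$ when $\xi=\infty$. This proves (ii).

If $\eta$ is irrational, the jump at $\xi=\eta$ comes from the two cusps $\eta$ and $\eta'$, and has the shape claimed in (iii). Choose $N_0\geq1$ so that $\omega(\nn(b))f_0=f_0$ for all $b\in N_0\mathcal{O}_F$. For irrational $\eta\in N_0\mathcal{O}_F$, take $\gamma_\eta=w\nn(-\eta)$, and similarly for $\eta'$. The two contributions \eqref{eq:jump} are then equal, and
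\[\kappa(\eta)=-\frac{4\log\epsilon_1\log\epsilon_2}{\pi^2}\,\sgn(\eta-\eta')\,\omega(w)f_0(0).\]
This is non-zero because $f_0$ has positive integral. Such $\eta$ are dense in $\R$, so (iii) holds.

Next, assume that $K_1=K_2$. Lemma \ref{lem:limits} shows that all discontinuities are rational. At $\xi=\infty$, the one-sided limits of $\jmath(g)\Theta_t(g,f)$ are $\vartheta_t(\tau,f)\pm\frac i\pi f(0)$, where the sign is that of $g_{21}$. The two limits of $U$ are therefore
\[\frac12\int_P\sum_k\left(\vartheta_{t_1}(\tau,f_{1,k})\pm\frac i\pi f_{1,k}(0)\right)\left(\vartheta_{t_2}(\tau,f_{2,k})\pm\frac i\pi f_{2,k}(0)\right)dt,\]
with matching signs. Their average is $\IS^{\un}+c_0$. If $M=1$, their difference is $i$ times a $q$-series that counts the vectors of positive norm in $\Ord\cap(V_1\cup V_2)$ with non-negative weights. Such vectors exist, and each $E$-orbit contains one of positive weight, since the translates of $P$ cover $\R^2$. This gives (ii) and (iv).

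Finally, suppose that $\alpha+\IS^{\un}$ is quasimodular of weight two on a finite index subgroup $\Gamma'$, which we may take inside $\Gamma_0(N)$. Then for some constant $\alpha_1$ and all $\gamma\in\Gamma'$ with $c\neq 0$,
\[\IS^{\un}|\gamma=\IS^{\un}+\alpha-\frac{\alpha}{(c\tau+d)^2}+\frac{\alpha_1}{\tau-\gamma^{-1}\infty}.\]
As $\gamma^{-1}\infty\to\xi^\pm$ we have $|c|+|d|\to\infty$, so the limit is the same from both sides. Since $\Gamma'\infty$ is dense, $U^+=U^-$ everywhere. This contradicts (iii) or (iv), and (v) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:variance}]
Let $E_2=1-24\sum\sigma_1(n)q^n$. Since $D$ has a positive even number of prime factors,
\[G(\tau):=\frac{c_0}{\varphi(D)}\sum_{k\mid D}\mu(k)kE_2(k\tau)=c_0-\frac{24c_0}{\varphi(D)}\sum_{n\geq1}\sigma_D(n)q^n\]
is a modular form on $\Gamma_0(D)$. For $\gamma\in\SL(2,\Z)$, the constant term of $G|\gamma$ is
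\[\frac{c_0}{\varphi(D)}\sum_{k\mid D}\mu(k)\frac{\gcd(c,k)^2}{k}=c_0\prod_{r\mid D,\ r\nmid c}\left(-\frac1r\right)=c_0\,\omega(\gamma)f_0(0).\]
The last equality holds because, at a prime $r\mid D$, the Weil index of $\nrd$ is $-1$ and $\Ord_r$ has self-dual volume $1/r$.

Given $\tau$, choose $\gamma\in\SL(2,\Z)$ with $\operatorname{Im}(\gamma\tau)\geq\frac12$. The cusp $\eta=\gamma^{-1}\infty$ has $H_\eta(g)=\operatorname{Im}(\gamma\tau)$. By Proposition \ref{prop:main}(iv) and \eqref{eq:jump}, for $\xi\neq\eta$ both $U(\tau,\xi)$ and $G(\tau)$ equal
\[c_0\,\omega(\gamma)f_0(0)(c\tau+d)^{-2}+O(1/y).\]
The same then holds for $U^+$ and all $\xi$. Thus $y^2|U^+-G|^2$ is a bounded function on $\Gamma_0(D)\backslash\SL(2,\R)$, which is continuous outside a null set. Its mean value $C_1$ is positive: at a point where $U^+\neq U^-$, one of the two limits differs from $G$, so the function is bounded below on a non-empty open set.

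Let $a(n)$ be the $n$\textsuperscript{th} coefficient of $U^+(\tau,\infty)-G(\tau)$, which is the difference appearing in the corollary. Long closed horocycles equidistribute in the unit tangent bundle (\cite{Sar81}), whence
\[y^2\sum_{n\geq1}a(n)^2e^{-4\pi ny}=\int_0^1y^2|U^+(x+iy,\infty)-G(x+iy)|^2dx\longrightarrow C_1\]
as $y\to0$. Karamata's Tauberian theorem gives the result, with $C=8\pi^2C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
The eigenvalues $\lambda^{\pm1}$ of $g_0$ are simple, and all others have absolute value $1$. As $\lambda$ is a unit, $\lambda^{-1}$ is one of its conjugates, and $F=\Q(\lambda+\lambda^{-1})$ is totally real. Let $V\subseteq\mathcal{L}\otimes\Q$ be the kernel of the minimal polynomial of $\lambda$, evaluated at $g_0$. The self-adjoint map $g_0+g_0^{-1}$ makes $V$ a binary quadratic space over $F$ with $\Tr Q=Q_0$. It is isotropic at the given real place and positive definite at the others, and $V^\perp$ is positive definite.

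At the isotropic place, the axis of $g_0$ consists of the points $(e^u,-e^{-u})$. It crosses $x^\perp$ transversely exactly when the coordinates of $x$ at this place satisfy $ab>0$. Split $\mathcal{L}$ into cosets of $(\mathcal{L}\cap V)\oplus(\mathcal{L}\cap V^\perp)$ and unfold as in \eqref{eq:unfold}. This gives a finite sum
\[I(\tau)=\sum_kG_k(\tau)\int_0^{\log\lambda}\vartheta_t(\tau,f_k)\,dt,\]
where the $G_k$ are classical theta series of $V^\perp$. Choose $N_1$ so that $\Gamma(4N_1)$ fixes every $G_k$ and $f_k$.

Here $s=1$, so $\jmath(g)^\delta\Theta_t(g,f_k)$ changes sign with $g$. The matrix in \eqref{eq:slash} has $\sgn(g_{11})=\sgn(d)$. Hence $\sgn(d)\,\vartheta_t|_\delta\gamma$ is the value of $\jmath^\delta\Theta_t$ at the matrix with coordinates $(\tau,\gamma^{-1}\infty)$ and $g_{11}>0$. This choice of matrix is continuous for $\xi\neq0$, and has one-sided limits at $0$. Lemma \ref{lem:limits} now gives the existence of the limits and their equality outside $\PP(F)$. The two limits of $C_\infty$ at $\xi=\infty$ are opposite, which gives the last claim.
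\end{proof}

\section{Modularity of the weighted series}\label{sec:weighted}

Let $L$ and $F$ again be as in Section \ref{sec:intersections}. The singularity of the weight is now $p$-adic. Call $x\in B_p$ \emph{regular} if $Q(x)\in F_p^\times$, and put $k(x)=v_p(\Nm_{F/\Q}Q(x))$. The regular elements form a torsor under $L_p^\times$.

Let $J_i=\phi_i(\sqrt{d_i})$, and let $\|\cdot\|$ be the $p$-adic norm with unit ball $\Ord^T\otimes\Z_p$. For regular $x$, define
\[\mathrm{wt}(x):=1-\log_p\frac{\|\frac12[J_1,z]\|}{\|z\|},\qquad z=xJ_2\overline{x},\]
where $\log_p$ is the real logarithm to base $p$. For $x\in X_n$, this equals $1+v_p(\ell)$, where $\ell$ is the level of $(\phi_1,\phi_2^x)$. It is invariant under $E$ and $\Q_p^\times$.

\begin{lemma}\label{lem:weight}
The function $\mathrm{wt}$ is finite on the regular set, and invariant under an open subgroup of $L_p^\times$. For regular $x\in\Ord_p$, we have $\mathrm{wt}(x)\ll1+|k(x)|$.
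\end{lemma}
\begin{proof}
Use the coordinates \eqref{eq:coords} over $\overline{\Q}_p$. Regularity means that all four are non-zero, and
\[g_1^{-1}zg_1=\sqrt{d_2}\begin{pmatrix}a_1b_1-a_2b_2&2a_1b_2\\2a_2b_1&a_2b_2-a_1b_1\end{pmatrix}.\]
Let $A=\max(|a_1b_2|,|a_2b_1|)$ and $A'=\max(A,|a_1b_1|,|a_2b_2|)$. Then $\|[J_1,z]\|\asymp A$. Since $|a_1b_1a_2b_2|\leq A^2$, there is no cancellation on the diagonal when $A'>A$, so $\|z\|\asymp A'$.

An element of $L_p^\times$ close to $1$ multiplies each coordinate by a number close to $1$. It therefore changes $[J_1,z]$ and $z$ by small multiples of $A$ and $A'$, and leaves both norms unchanged, uniformly in $x$. The bound follows from $p^{-k(x)/2}\leq A\leq A'\ll1$.
\end{proof}

At each real place, we use Hecke's kernel (\cite{Hec27})
\[\Phi_t(a,b)=(e^ta+e^{-t}b)\exp\left(-\pi(e^{2t}a^2+e^{-2t}b^2)\right),\]
which is odd and has weight one. The substitution $r=e^ta-e^{-t}b$ shows that $\int_\R\omega(g_\tau)\Phi_t(a,b)\,dt$ equals $\sqrt y\,\sgn(a)q^{ab}$ if $ab>0$, and $0$ if $ab<0$. For an $E$-invariant Schwartz function $f$ on the finite adeles of $B$, unfolding gives
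\[G_f(\tau):=\frac1{2y}\int_P\theta(g_\tau,\Phi_{t_1}\otimes\Phi_{t_2}\otimes f)\,dt=\frac12\sum_{\substack{x\in E\backslash B\\a_1b_1>0,\ a_2b_2>0}}f(x)\sgn(a_1a_2)q^{\nrd(x)}.\]
(A rational vector with $a_ib_i=0$ has $a_i=b_i=0$, and contributes nothing.) We have $G_f|\gamma=G_{\omega(\gamma)^{-1}f}$ for $\gamma\in\SL(2,\Z)$.

Let $f^{(k)}$ be the function $f_0(x)\mathrm{wt}(x_p)$, restricted to the set where $k(x_p)=k$. It is an $E$-invariant Schwartz function, and vanishes for $k$ sufficiently negative. By Lemma \ref{lem:count},
\begin{equation}\label{eq:pieces}
\IS^p=\sum_kG_{f^{(k)}}
\end{equation}
as formal series.

\begin{lemma}\label{lem:pieces}
Uniformly in $\tau\in\uhp$ and $h\in\SL(2,\Z_p)$,
\[y\,|G_{\omega(h)f^{(k)}}(\tau)|\ll(1+|k|)^4p^{-k/2}.\]
There is a constant $k_0$ such that $f^{(k)}$ is fixed by all $\sm abcd\in\SL(2,\Z_p)$ with $v_p(c)\geq k+k_0$.
\end{lemma}
\begin{proof}
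Let $L^1$ be the kernel of $\Nm_{L/F}$, an anisotropic torus acting on $B$ by isometries. For fixed $f$, we claim that
\[\theta\bigl(h,u\cdot(\Phi_0\otimes\Phi_0\otimes f)\bigr)\ll1\qquad\text{for }h\in\SL(2,\A_F),\ u\in L^1(\A_\Q).\]
Indeed, $L^1(\Q)\backslash L^1(\A_\Q)$ is compact, so we may take $u$ in a compact set. The Schwartz function is odd at each real place, so all constant terms vanish, and Lemma \ref{lem:basic}(iii) applies. If $F=\Q\times\Q$, apply that lemma to each factor.

By Lemma \ref{lem:weight}, there is a compact open subgroup $\mathcal{U}\subseteq L_p^\times$ fixing every $f^{(k)}$. Fix a regular $x_0$, and let $f_\lambda$ be $f_0$ with its $p$-component replaced by the characteristic function of $\lambda\mathcal{U}x_0$. Since $L_p$ has at most four factors, $f^{(k)}$ is a combination of $O((1+|k|)^3)$ functions $f_\lambda$, with coefficients $O(1+|k|)$. The elements $\lambda$ that occur are bounded in $L_p$, and satisfy $|\Nm_{L/\Q}\lambda|_p\asymp p^{-k}$.

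As $F_p^\times/F_p^{\times2}$ is finite, we can write $\lambda=\alpha u\lambda_0$, where $\alpha\in F_p^\times$, $u\in L^1(\Q_p)$, and $\lambda_0$ lies in a fixed finite set. Then
\[f_\lambda=\pm|\alpha|\,\omega(\mm(\alpha^{-1}))(u\cdot f_{\lambda_0}),\qquad|\alpha|\asymp p^{-k/2},\]
and the bound follows from the claim.

This formula also shows that $\sm10c1$ fixes $f_\lambda$ when $c\alpha^{-2}$ is small enough, independently of $\lambda$. Both conjugates of $\alpha^2$ are bounded, so both have absolute value $\gg p^{-k}$, and $v_p(c)\geq k+k_0$ suffices for $k_0$ large. Finally, $f^{(k)}$ is fixed by upper triangular matrices, since it is supported on $\Ord_p$ and invariant under $\Z_p^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
For $h\in\SL(2,\Z_p)$, define
\[W(\tau,h\infty):=\sum_kG_{\omega(h)f^{(k)}}(\tau).\]
By Lemma \ref{lem:pieces}, each term is a locally constant function of $h\infty$, and the series for $yW$ converges uniformly. Thus $W$ is continuous and holomorphic in $\tau$, and $yW$ is bounded. Equation \eqref{eq:pieces} gives $W(\tau,\infty)=\IS^p(\tau)$. By Lemma \ref{lem:level}, $\Gamma_0(N')$ fixes the components of $f^{(k)}$ away from $p$, and the transformation law follows. Furthermore, $\gamma\in\Gamma_0(N')$ fixes the terms of \eqref{eq:pieces} with $k\leq v_p(c)-k_0$. Bounding the remaining terms gives \eqref{eq:holder}.

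Suppose that $\IS^p$ is invariant under a finite index subgroup $\Gamma'\subseteq\Gamma_0(N')$. The closure of $\Gamma'$ in $\SL(2,\Z_p)$ is open, so by continuity $W$ is independent of $\xi$ near $\infty$. Therefore $\IS^p\in S_2(\Gamma_0(N'p^e))$ for some $e$. If $p\mid D$, then $\Ord^{p^2n}=p\Ord^n$, so $U_p^2\IS^p=\IS^p$. Since $U_p$ lowers the exponent $e$ whenever $e\geq2$, we conclude that $\IS^p\in S_2(\Gamma_0(N))$.
\end{proof}

\begin{remark}
The proof exhibits $\IS^p$ as a limit of classical cusp forms of growing level, in the norm $\sup y|G(\tau)|$. This is a uniform version of Marklof's notion of a holomorphic almost modular form (\cite{Mar04}).
\end{remark}

\section{Examples}\label{sec:examples}

We start with a pair whose signed series is computed in Section 10 of \cite{Ric21a}.

\begin{example}
Let $D=35$, $M=1$, $d_1=5$, and $d_2=12$. Then $\epsilon_1=\frac{3+\sqrt5}{2}$, $\epsilon_2=2+\sqrt3$, and $c_0=-0.128\ldots$. The functions $\IS^{\un}|\gamma$, for $\gamma\in\Gamma_0(35)$, converge as $\gamma^{-1}\infty$ approaches any real number outside $\Q(\sqrt{15})$. At a dense set of points in this field, the left and right limits differ. As $\varphi(35)=24$, the $n$\textsuperscript{th} unsigned intersection number is $|c_0|\sigma_{35}(n)$, up to an error whose root mean square over $n\leq X$ has order exactly $\sqrt X$.
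\end{example}

Next, we show that the extra variable in Theorem \ref{thm:weighted} is necessary.

\begin{example}\label{ex:weighted}
Let $B$ be generated by $J_1,J_2$, with
\[J_1^2=5,\qquad J_2^2=77,\qquad J_1J_2+J_2J_1=26.\]
The element $\frac12[J_1,J_2]$ has square $13^2-385=-216$, so $B\simeq\left(\frac{5,-6}{\Q}\right)$ and $D=6$. The elements $\omega_i=\frac{1+J_i}{2}$ generate an order of reduced discriminant $54$, which lies in a unique maximal order $\Ord$. We obtain embeddings $\phi_1,\phi_2$ of discriminants $5$ and $77$, whose geodesics cross since $13^2<385$. The level of this intersection is $3$, because $-216=3^2\cdot(-24)$ and $\Ord_3$ contains all integral elements of $B_3$.

We claim that no other intersection of $[\phi_1]$ and $[\phi_2]$ has level divisible by $3$. Let $(J_1',J_2')$ give one, and put $x=\frac12\trd(J_1'J_2')$. Then $x$ is odd, $x^2<385$, and $9\mid385-x^2$, so $|x|\in\{5,13\}$. If $|x|=5$, then $B\simeq\left(\frac{5,-10}{\Q}\right)$, which is split at $3$. Thus $|x|=13$, and by Skolem--Noether some $b\in B^\times$ conjugates $(J_1,J_2)$ to $(J_1',\pm J_2')$. By the uniqueness of $\Ord$, the element $b$ normalizes $\Ord$.

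For $r=2,3$, each $\omega_i$ generates the residue field $\mathbb{F}_{r^2}$ of $\Ord_r$, on which $\Ord^1$ acts trivially by conjugation. Looking at $\omega_1$ shows that $b$ acts trivially too, so $v_r(\nrd b)$ is even and we may take $b\in\Ord^\times$. Looking at $\omega_2$ then shows that the sign is $+$. Since $J_2'$ is $\Ord^1$-conjugate to $J_2$ and $\Q(\sqrt{77})$ has no unit of norm $-1$, we have $b\in\Ord^1$. The claim follows.

Therefore $\IS^3-\IS^\pm=\pm q+O(q^2)$. Now $\IS^\pm$ lies in $S_2(\Gamma_0(6))=0$, so $\IS^3\neq0$. By Theorem \ref{thm:weighted}, $\IS^3$ is not modular of weight two on any finite index subgroup of $\SL(2,\Z)$.
\end{example}

\end{document}
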